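\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\avec}{\vec{a}}
\newcommand{\bvec}{\vec{b}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\spec}[1]{\operatorname{Spec}(#1)}
\newcommand{\Aut}{\operatorname{Aut}}

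\begin{document}

\title{Degree Spectra and Automorphisms\\ of Ordered Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degree spectra of ordered fields, a problem left open by Miller and Ocasio Gonz\'alez, and the automorphism groups of real closed fields. Every countable linearly ordered structure is effectively bi-interpretable with an ordering of one fixed computable field. We deduce that ordered fields realize all degree spectra and all computable dimensions, including the finite ones. We then identify the spectra of archimedean ordered fields, and show that containment is the only constraint linking the spectrum of an ordered field to the spectrum of its real closure. Finally, we embed the category of linearly ordered structures fully into the category of real closed fields. In particular, a group is the automorphism group of a real closed field if and only if it is left-orderable.
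\end{abstract}

\section{Introduction}
\label{sec:intro}

Two invariants are commonly used to describe how a countable structure $\A$ can be presented. Its \emph{degree spectrum} $\spec{\A}$ collects the Turing degrees of the atomic diagrams of its copies with domain $\omega$. Its \emph{computable dimension} counts its computable copies up to computable isomorphism. For a given class of structures, one wants to know which values of these invariants occur. At one extreme are the classes which Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS02} called \emph{complete}, in which all possible behavior already appears. They showed that graphs, groups, and rings are complete, and Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS18} added fields to the list. The usual proof of completeness is a computable functor from graphs into the class, with a computable inverse.

In their study of the spectra of real closed fields, Miller and Ocasio Gonz\'alez \cite{MO19} pointed out an obstruction to this method, which applies to all ordered fields. Such a functor preserves automorphism groups. Graphs can have involutions, whereas an order-preserving map of finite order is the identity. They also observed that the spectrum of an ordered field is contained in that of its real closure, sometimes properly, and they left open the problem of describing the spectra of ordered fields. The corresponding problem for computable dimension was posed by Levin \cite{L16}, who proved that the dimension is $1$ in finite transcendence degree, and is $1$ or $\omega$ in the archimedean case. To our knowledge, no ordered field of any other dimension has been found.

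We will show that the presence of an order is the only obstruction, and that it has no effect on spectra or dimensions. After two preparatory sections, we prove in Section \ref{sec:ordered} that every countable linearly ordered structure is effectively bi-interpretable with an ordered field. The underlying field is always the same, so the ordering alone carries the information. Theorem \ref{thm:complete} concludes that ordered fields are complete in the full sense of \cite{HKSS02}. This solves both problems above. In particular, there are ordered fields of every finite computable dimension.

Section \ref{sec:arch} treats archimedean ordered fields. Their spectra are exactly those of the structures in which distinct elements have distinct atomic types. These include the set of all nonzero degrees, but they do not include every spectrum. In Section \ref{sec:closure} we compare an ordered field with its real closure. Theorem \ref{thm:pairs} says that any spectrum, together with any spectrum of a real closed field containing it, arises from such a pair.

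In Section \ref{sec:rcf} we turn to real closed fields themselves, where controlling automorphisms has been difficult. Mekler and Shelah \cite{MS93} proved in ZFC that there are arbitrarily large rigid real closed fields, and only recently did Marker and Steinhorn \cite{MS25} construct a countable nonarchimedean one. Theorem \ref{thm:full} gives a full and faithful functor from linearly ordered structures, of any cardinality, to real closed fields. Hence the automorphism groups of real closed fields are exactly the left-orderable groups, and those of countable real closed fields are exactly the closed subgroups of $\Aut(\Q,<)$. Schmerl \cite{S02} proved the analogous theorem for models of Peano arithmetic. The earlier codings in real closed fields that we know of, such as those in \cite{RS17} and \cite{CMMS23}, control whether isomorphisms or embeddings exist, without determining all of them.

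Several of our tools are borrowed. The use of curves of genus at least $2$ to make a transcendence basis existentially definable comes from Miller and Schoutens \cite{MSch13} and from \cite{MPSS18}. Partitions of $\Q$ into dense sets are a standard coding device, used for instance by Friedman and Stanley \cite{FS89}. The rigidity in Section \ref{sec:rcf} comes from Ax's theorem \cite{A71} on exponentials of power series.

\section{Ordered Structures}
\label{sec:structures}

All structures in this article are infinite. We replace functions by their graphs, and take the language to consist of relation symbols $R_0,R_1,\ldots$, with $R_n$ of arity $r_n\geq1$. For an $r_n$-tuple $\avec$, we set $\chi(n,\avec)=1$ if $R_n(\avec)$ holds and $\chi(n,\avec)=0$ otherwise. An \emph{ordered structure} has, in addition, a distinguished linear order. Embeddings preserve the order and the function $\chi$.

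Whenever computability is at issue, structures are countable and $n\mapsto r_n$ is computable. A structure is \emph{trivial} if every permutation fixing some given finite set pointwise is an automorphism. Ordered structures are never trivial, and the spectrum of a nontrivial structure is closed upwards \cite{K86}. We will often use Madison's theorem \cite{M70}: the real closure of an ordered field, together with the inclusion map, is uniformly computable from the ordered field. A subfield of the real closure generated by a c.e.\ set therefore also has a computable copy.

Let $k$ be an ordered field and $I$ a linear order. We order the rational function field $k(\ep_i:i\in I)$ by making each $\ep_i$ positive and smaller than every positive element of $k(\ep_j:j<i)$. This ordering is computable from $k$ and $I$, and it is respected by the maps induced by order embeddings of $I$. The ratio of two distinct monomials in the $\ep_i$ is either infinitesimal or infinite over $k$.

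Relations will be recorded by monomials. For $n\in\omega$, $\chi\in\{0,1\}$, and an $r_n$-tuple $\avec$ from $I$, let
$$\mu_{n,\chi}(\avec)=\prod_{j<r_n}\ep_{a_j}^{\,2^{2n+\chi+j}}.$$

\begin{lemma}
\label{lemma:monomial}
The monomial $\mu_{n,\chi}(\avec)$ determines $n$, $\chi$, and $\avec$.
\end{lemma}
\begin{pf}
Its total degree is $2^{2n+\chi}(2^{r_n}-1)$, which determines $n$ and $\chi$. The binary expansion of the exponent of $\ep_a$ then lists the positions at which $a$ occurs in $\avec$.
\qed\end{pf}

The following device turns an arbitrary countable structure into an ordered one. It changes the automorphism group, and this is how it avoids the obstruction from \cite{MO19}.

\begin{defn}
Let $\G$ be a countable structure, and choose a map $\pi$ from $\Q$ onto $\G$ with all fibers dense. The \emph{dense cover} $\G^*$ is the ordered structure on $(\Q,<)$ whose relations are the preimages under $\pi$ of the relations of $\G$, together with the relation $x\sim y\iff\pi(x)=\pi(y)$.
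\end{defn}

\begin{lemma}
\label{lemma:cover}
The isomorphism type of $\G^*$ depends only on that of $\G$. Moreover:
\begin{enumerate}
\item Each copy $\B$ of $\G^*$ computes the copy $\B/{\sim}$ of $\G$, together with the quotient map.
\item Each copy $\Hs$ of $\G$ computes a dense cover $\Hs^*$, together with an isomorphism from $\Hs^*/{\sim}$ onto $\Hs$.
\item For copies $\B$ and $\B'$ of $\G^*$, every isomorphism $f$ from $\B/{\sim}$ onto $\B'/{\sim}$ lifts to an isomorphism from $\B$ onto $\B'$ computable from $f$, $\B$, and $\B'$. The lift may be chosen to send a given point $x$ to any given point of the class $f(x/{\sim})$.
\end{enumerate}
\end{lemma}
\begin{pf}
For (1), list the least member of each class. For (2), use a fixed computable partition of $\Q$ into infinitely many dense sets. For (3), run Cantor's back-and-forth construction, beginning with the prescribed pair of points and always choosing the next point in the class dictated by $f$. This is possible because every class meets every interval. The same argument proves the first sentence.
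\qed\end{pf}

\section{Points on a Curve}
\label{sec:curve}

We need a single curve of genus $2$ and its quadratic twists.

\begin{lemma}
\label{lemma:g}
There is a monic polynomial $g\in\Z[x]$ of degree $6$ such that:
\begin{enumerate}
\item $g$ is positive on $\R$;
\item $g$ has no root modulo $3$; and
\item $g$ has six distinct complex roots, and no M\"obius transformation other than the identity permutes them.
\end{enumerate}
\end{lemma}
\begin{pf}
A general curve of genus $2$ has no nontrivial automorphism except its hyperelliptic involution. So the monic sextics violating (3) lie in a proper subvariety of affine $6$-space. Now take any multiples of $3$ as the coefficients of $x,\ldots,x^5$. Every sufficiently large constant term congruent to $1$ modulo $3$ gives a polynomial satisfying (1) and (2). The polynomials obtained this way are Zariski dense, so one of them satisfies (3).
\qed\end{pf}

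Fix such a $g$, and notice that it is positive on every ordered field. For a field $L$ of characteristic $0$ and $c\in L^\times$, define
$$X_c(L)=\{x\in L: c\,g(x)\text{ is a square in }L\}.$$
This set is existentially definable from $c$.

\begin{lemma}
\label{lemma:empty}
Let $v$ be a valuation on $L$ with value group $\Z$, such that $g$ has no root in the residue field. If $v(c)=1$, then $X_c(L)=\emptyset$.
\end{lemma}
\begin{pf}
We have $v(g(x))=0$ when $v(x)\geq0$, and $v(g(x))=6v(x)$ otherwise. So $v(c\,g(x))$ is always odd.
\qed\end{pf}

In particular $X_3(\Q)=\emptyset$. Likewise $X_s(R(s))=\emptyset$ when $R$ is real closed and $s$ is transcendental over $R$.

\begin{lemma}
\label{lemma:points}
Let $(t_i)_{i\in I}$ be algebraically independent over $L$, let $c_i\in L^\times$, and let $L'$ be generated over $L$ by the elements $t_i$ and square roots $y_i$ of $c_i\,g(t_i)$. Then, for every $c\in L^\times$,
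$$X_c(L')=X_c(L)\cup\{t_i: c/c_i\text{ is a square in }L\}.$$
\end{lemma}
\begin{pf}
Suppose first that $I=\{0\}$. Then $L'$ is the function field of the geometrically integral curve $C_0:y^2=c_0\,g(x)$, so $L$ is algebraically closed in $L'$. The inclusion from right to left is clear. Conversely, let $x,y\in L'$ satisfy $y^2=c\,g(x)$. If $x\in L$, then $y\in L$ and so $x\in X_c(L)$.

Otherwise $(x,y)$ defines a nonconstant morphism from the smooth projective model of $C_0$ to that of $y^2=c\,g(x)$. Both curves have genus $2$, so the Riemann--Hurwitz formula forces this morphism to be an isomorphism. On each curve the first coordinate is the canonical map, and its branch points are the roots of $g$. Hence $x$ is the image of $t_0$ under a M\"obius transformation permuting these roots, and so $x=t_0$. Now $c/c_0=(y/y_0)^2$, and $y/y_0$ is algebraic over $L$, hence lies in $L$.

The case of finite $I$ follows by induction, since $L$ remains algebraically closed in the field at each step. The general case follows because each equation involves only finitely many generators.
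\qed\end{pf}

\section{Spectra of Ordered Fields}
\label{sec:ordered}

Let $E$ be the computable field generated over $\Q$ by algebraically independent elements $t_0,t_1,\ldots$ and square roots of the elements $3g(t_i)$.

\begin{thm}
\label{thm:functor}
There is a full and faithful functor $K$ from ordered structures to ordered fields, with embeddings as the morphisms on both sides. For countable $\A$, it has the following properties.
\begin{enumerate}
\item The underlying field of $K(\A)$ is isomorphic to $E$.
\item The ordered field $K(\A)$ is uniformly computable from $\A$.
\item Each copy $L$ of $K(\A)$ uniformly computes a copy $A(L)$ of $\A$.
\item The operations $K$ and $A$ act uniformly computably on isomorphisms, and there are uniformly computable natural isomorphisms $\A\to A(K(\A))$ and $K(A(L))\to L$.
\end{enumerate}
\end{thm}

In the terminology of \cite{HMMM17}, the structures $\A$ and $K(\A)$ are computably bi-transformable. By the main result of that article, they are effectively bi-interpretable.

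\begin{pf}
For later use we work over any ordered field $k$ with a positive element $c$ such that $X_c(k)=\emptyset$. The theorem concerns the case $k=\Q$ and $c=3$.

Let $I(\A)$ be the linear order consisting of the elements of $\A$, followed by all pairs $(n,\avec)$ with $\avec$ an $r_n$-tuple from $\A$. The pairs are ordered first by $n$ and then lexicographically. In the ordered field $k(\ep_i:i\in I(\A))$, put
$$t_a=1+\ep_a,\qquad t_{(n,\avec)}=(1+\ep_{(n,\avec)})\cdot\mu_{n,\chi(n,\avec)}(\avec).$$
The $t_i$ are algebraically independent over $k$, and they generate the same field as the $\ep_i$. Let $y_i$ be the positive square root of $c\,g(t_i)$ in the real closure, and let
$$K_k(\A)=k(t_i,y_i:i\in I(\A)).$$
We write $K(\A)$ for $K_{\Q}(\A)$. Item (1) is clear, and (2) follows from Madison's theorem. An embedding of $\A$ into $\B$ induces an embedding of $I(\A)$ into $I(\B)$, and hence an embedding of the ordered fields. So $K$ is a functor.

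By Lemma \ref{lemma:points}, the set $X=X_c(K_k(\A))$ consists precisely of the $t_i$. We claim the following.
\begin{itemize}
\item[(a)] The elements $\ep_a$ with $a\in\A$ are exactly the $e>0$ with $1+e\in X$. Moreover, $a<b$ if and only if $\ep_b<\ep_a$.
\item[(b)] An element $x\in X$ satisfies $\mu_{n,\chi}(\avec)<x<2\mu_{n,\chi}(\avec)$ if and only if $\chi=\chi(n,\avec)$ and $x=t_{(n,\avec)}$.
\end{itemize}
Statement (a) holds because every $t_{(n,\avec)}$ is infinitesimal. In (b), the inequalities make $x$ infinitesimal, so $x=(1+\ep_i)\mu$ for some pair $i$ and the corresponding monomial $\mu$. The ratio $\mu/\mu_{n,\chi}(\avec)$ is then neither infinitesimal nor infinite. So the two monomials are equal, and Lemma \ref{lemma:monomial} applies. The converse is immediate.

Thus the domain of $\A$, its order, its relations, and their complements all have existential definitions in the ordered field. An embedding $\sigma:K(\A)\to K(\B)$ preserves these definitions, so there is a unique embedding $f:\A\to\B$ with $\sigma(\ep_a)=\ep_{f(a)}$ for all $a$. By (b) we have $\sigma(t_{(n,\avec)})=t_{(n,f(\avec))}$, and $\sigma$ preserves positive square roots. Hence $\sigma=K(f)$, and $K$ is full and faithful.

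Given a copy $L$ of $K(\A)$, enumerate the set described in (a), and decide the relations on it by searching for the element in (b) for both values of $\chi$. This produces $A(L)$. The same searches locate every $t_i$ and $y_i$ in $L$. Each element of $K(A(L))$ is given as a rational function of these generators, so we can compute the isomorphism onto $L$. The operation $A$ acts on isomorphisms by restriction, and $K$ acts by substitution in the generators. Finally, $a\mapsto\ep_a$ is an isomorphism from $\A$ onto $A(K(\A))$. All these maps are natural, which proves (3) and (4).
\qed\end{pf}

We now combine this functor with dense covers. The four items below make up the definition of completeness in \cite{HKSS02}. The \emph{$\bfd$-computable dimension} of a structure is the number of its computable copies up to $\bfd$-computable isomorphism. The \emph{degree spectrum of a relation} is the set of degrees of its images under isomorphisms onto computable copies, and the relation is \emph{intrinsically c.e.}\ if all these images are c.e.

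\begin{thm}
\label{thm:complete}
For every nontrivial countable structure $\G$, there is an ordering $<$ of the field $E$ such that:
\begin{enumerate}
\item $\spec{E,<}=\spec{\G}$.
\end{enumerate}
If $\G$ is computably presentable, then also:
\begin{enumerate}
\setcounter{enumi}{1}
\item for every $\bfd$, the structures $(E,<)$ and $\G$ have the same $\bfd$-computable dimension;
\item for every $x\in\G$ there is an $e\in E$ such that $(E,<,e)$ and $(\G,x)$ have the same computable dimension; and
\item for every $S\subseteq\G$ there is a $U\subseteq E$ with the same degree spectrum as $S$, which is intrinsically c.e.\ if $S$ is.
\end{enumerate}
\end{thm}
\begin{pf}
Take $(E,<)\cong K(\G^*)$. For a copy $L$ of this ordered field, let $G(L)=A(L)/{\sim}$. Lemma \ref{lemma:cover} and Theorem \ref{thm:functor} give three facts.
\begin{itemize}
\item $G(L)$ is a copy of $\G$ computable from $L$.
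\item Every copy $\Hs$ of $\G$ computes the field $L=K(\Hs^*)$, together with an isomorphism from $G(L)$ onto $\Hs$.
\item Every isomorphism $L\to L'$ induces an isomorphism $G(L)\to G(L')$, and every isomorphism $G(L)\to G(L')$ is induced by some isomorphism $L\to L'$. Both passages are computable relative to $L$ and $L'$.
\end{itemize}
The first two facts and upward closure give (1). All three together show that $L\mapsto G(L)$ induces a bijection between the $\bfd$-computable isomorphism classes of computable copies, giving (2). For (3), take $e=\ep_q$ with $\pi(q)=x$, and use the last clause of Lemma \ref{lemma:cover}.

For (4), let $U=\{\ep_q:\pi(q)\in S\}$. In a computable copy $L$, the set of all $\ep_q$ is decidable. Indeed, we can express any element of $L$ through finitely many generators $t_i,y_i$, and by algebraic independence it can equal $\ep_q$ only if $q$ is among their indices. Hence the image of $U$ in $L$ has the same degree as the corresponding image of $S$ in $G(L)$, and one is c.e.\ if and only if the other is. By the last two facts, every image of $S$ in a computable copy of $\G$ arises this way, up to computable isomorphism.
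\qed\end{pf}

\begin{cor}
\label{cor:examples}
For each $n\geq1$, there are ordered fields of each of the following kinds.
\begin{enumerate}
\item A computable ordered field of computable dimension $n$.
\item A computably categorical ordered field which has computable dimension $n$ once a suitable element is named.
\item An ordered field whose spectrum consists of the non-low$_n$ degrees.
\end{enumerate}
\end{cor}
\begin{pf}
Apply Theorem \ref{thm:complete} to the structures with these properties built in \cite{G80}, \cite{CGKS99}, and \cite{GHKMMS05}, respectively.
\qed\end{pf}

\section{Archimedean Ordered Fields}
\label{sec:arch}

In an archimedean field, each element is determined by its Dedekind cut. This is a stronger restriction than having an order, and again it turns out to be the only one.

\begin{defn}
The \emph{atomic type} of an element $a$ is the binary sequence whose $n$-th term is $\chi(n,(a,\ldots,a))$. A structure is \emph{separated} if distinct elements have distinct atomic types.
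\end{defn}

\begin{thm}
\label{thm:arch}
The spectra of countable archimedean ordered fields are exactly the spectra of countable separated structures. If all atomic types in a separated structure are computable, then its spectrum is realized by an ordered field of computable real numbers.
\end{thm}
\begin{pf}
Expanding an archimedean field by the predicates $x<q$, for $q\in\Q$, makes it separated without changing its spectrum.

For the converse, fix a computable injection $\varphi:2^\omega\to(0,1)$ whose range is algebraically independent. To obtain one, build a binary tree of nested rational intervals. At level $n$, shrink the intervals until none of the first $n$ nonzero polynomials over $\Q$ vanishes anywhere on a product of distinct intervals of that level.

Let $\A$ be separated. Assign to $a\in\A$ the sequence consisting of $0$ followed by its atomic type. Assign to a pair $(n,\avec)$ the sequence consisting of $1^{n+1}0$ followed by the join of the atomic types of the entries of $\avec$. These sequences are all distinct, so their images $t_a$ and $t_{(n,\avec)}$ under $\varphi$ are algebraically independent. Put
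$$\ell_{n,\chi}(\avec)=1+\sum_{j<r_n}2^{2n+\chi+j}\,t_{a_j}.$$
As in Lemma \ref{lemma:monomial}, distinct triples $(n,\chi,\avec)$ give distinct linear polynomials. No two are proportional, since they have the same constant term.

Let $L\subseteq\R$ be generated by the numbers $t_a$ and $\sqrt{3g(t_a)}$. Let $L'$ be generated over $L$ by the numbers $t_{(n,\avec)}$ and the square roots of $\ell_{n,\chi(n,\avec)}(\avec)\,g(t_{(n,\avec)})$. The field $L'$ depends only on the isomorphism type of $\A$. Any copy of $\A$ computes the reals $t_i$ uniformly. Since they are independent, it can decide the sign of any polynomial in them, and so it computes a copy of $L'$ by Madison's theorem. If the atomic types are computable, then so are all elements of $L'$.

It remains to recover $\A$ from $L'$. Fix one of the polynomials $\ell=\ell_{n,\chi}(\avec)$, and consider the $\ell$-adic valuation on $\Q(t_a:a\in\A)$. Its residue field is a rational function field over $\Q$. Each $3g(t_a)$ is a unit, whose residue is positive in every ordering. So the valuation extends to $L$ with value group $\Z$ and with a formally real residue field. Lemma \ref{lemma:empty} gives $X_\ell(L)=\emptyset$. Also $\ell$ has value $1$, whereas $3$ and all the other polynomials $\ell'$ have value $0$. Thus neither $\ell/3$ nor $\ell/\ell'$ is a square in $L$. Lemma \ref{lemma:points}, applied to $L/\Q$ and to $L'/L$, now shows that
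$$X_3(L')=\{t_a:a\in\A\},\qquad X_\ell(L')\neq\emptyset\iff\chi=\chi(n,\avec).$$
Hence every copy of $L'$ computes a copy of $\A$. Separated structures are nontrivial, so the spectra are equal.
\qed\end{pf}

\begin{cor}
Some ordered field of computable real numbers has exactly the nonzero degrees as its spectrum. However, archimedean ordered fields do not realize every spectrum.
\end{cor}
\begin{pf}
By Hirschfeldt \cite{H06}, there is a computable binary tree whose isolated paths can be listed by every noncomputable oracle, but cannot be listed computably. There are infinitely many such paths, and they are computable. Repetitions can be removed from a listing by waiting for each entry to differ from all earlier ones. So the structure whose elements are these paths, with $R_n(x)$ meaning $x(n)=1$, is separated and has the nonzero degrees as its spectrum. Theorem \ref{thm:arch} gives the first statement.

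The non-hyperarithmetic degrees form a spectrum \cite{GMS13}. Suppose they formed the spectrum of a separated structure $\A$. Each atomic type in $\A$ is then computable from comeager many oracles, and hence is computable. By the Baire category theorem, there are a functional $\Phi$ and a string $\sigma$ with $\Phi^Z\cong\A$ for comeager many $Z$ extending $\sigma$. Now $e$ is an index for the atomic type of an element of $\A$ if and only if, for comeager many such $Z$, the structure $\Phi^Z$ has an element of that type. Forcing for statements of bounded arithmetical complexity is arithmetical, so this is an arithmetical condition on $e$. The same applies, uniformly in $n$, to the condition that the elements with given indices satisfy $R_n$. Thus $\A$ has an arithmetical copy, a contradiction.
\qed\end{pf}

\section{Passing to the Real Closure}
\label{sec:closure}

Write $RC(K)$ for the real closure of an ordered field $K$. Madison's theorem gives $\spec{K}\subseteq\spec{RC(K)}$. To see that nothing more can be said, we need a finite-injury lemma, in the spirit of \cite[Theorem 4.1]{MO19} and of \cite{HMM15}.

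\begin{lemma}
\label{lemma:limit}
Let $F$ be a $\bfd$-computable real closed field, and let $b_0,b_1,\ldots$ be a $\bfd'$-computable sequence in $F$. Then the algebraic closure $R$ of $\Q(b_0,b_1,\ldots)$ in $F$ has a $\bfd$-computable copy, with a $\bfd'$-computable isomorphism onto $R$.
\end{lemma}
\begin{pf}
Fix a $\bfd$-computable approximation $b_{n,s}$. Let $F_{n,s}$ be the algebraic closure in $F$ of $\Q(b_{0,s},\ldots,b_{n-1,s})$, enumerated uniformly from this tuple. At stage $s$, the copy has finitely many elements $x$. Each has a \emph{level} $n$ and an image $f_s(x)\in F_{n,s}$. The map $f_s$ is injective, and the diagram enumerated so far is true of the images.

At stage $s+1$, suppose that $b_{n,s+1}\neq b_{n,s}$ for some $n$ below a current level, and take the least such $n$. The elements of level at most $n$ keep their images, which lie in $F_{n,s+1}$. This field is an elementary substructure of $F$. So it contains images for the remaining elements which keep the map injective and the finite diagram true. We search for such images and give those elements level $n$.

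Next, whether or not such a change occurred, consider each $j\leq s$ and each $a$ enumerated into $F_{j,s+1}$ within $s$ steps. We make $a$ the image of an element of level at most $j$, by adding an element or lowering a level. Finally we enumerate all atomic facts and negated atomic facts about the present elements.

An image changes only when its level drops, so $f=\lim_s f_s$ exists. It is an embedding into $R$. If $a$ is algebraic over $\Q(b_0,\ldots,b_{j-1})$, then after these entries have settled, $a$ becomes the image of an element of level at most $j$, and this image never changes. So $f$ is onto $R$.
\qed\end{pf}

\begin{thm}
\label{thm:pairs}
Let $\G$ be a nontrivial countable structure and $R$ a countable real closed field. Then $\spec{\G}\subseteq\spec{R}$ if and only if there is an ordered field $K$ with
$$\spec{K}=\spec{\G}\quad\text{and}\quad\spec{RC(K)}=\spec{R}.$$
\end{thm}
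\begin{pf}
One direction is Madison's theorem. For the other, let $k=R(s)$, with $s$ positive and infinitesimal over $R$. Since $X_s(k)=\emptyset$, we may form $K=K_k(\G^*)$ with $c=s$, as in the proof of Theorem \ref{thm:functor}. Using the parameter $s$, each copy of $K$ computes a copy of $\G^*$, and hence of $\G$. Conversely, each degree in $\spec{\G}$ also lies in $\spec{R}$, so it computes a copy of $K$. Thus $\spec{K}=\spec{\G}$.

The field $F=RC(K)$ is the real closure of $R(s)(\ep_i:i\in I(\G^*))$. The linear order $I(\G^*)$ is computable, because it is built from $(\Q,<)$ and the arities alone. Therefore $\spec{R}\subseteq\spec{F}$.

Now suppose $F$ is given as a $\bfd$-computable copy. The convex hull $O$ of $R$ is a valuation ring with residue field $R$. In its value group, the value of $s$ lies in the least archimedean class. So the maximal ideal of $O$ is
$$\m=\{a\in F:(\exists n\geq1)\ |a|^n<s\},$$
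which is $\bfd$-c.e. A nonzero element lies in $O$ just if its reciprocal is not in $\m$. A tuple $\bvec$ from $O$ has algebraically independent residues just if $P(\bvec)\notin\m$ for every nonzero polynomial $P$ over $\Q$. Both conditions are $\Pi^0_1$ relative to $\bfd$.

Going through the elements of $F$ in turn, $\bfd'$ can therefore select a set $B\subseteq O$ whose residues form a transcendence basis for $R$. The residue map embeds $\Q(B)$ into $R$ as an ordered field, so the algebraic closure of $\Q(B)$ in $F$ is isomorphic to $R$. By Lemma \ref{lemma:limit}, $\bfd\in\spec{R}$.
\qed\end{pf}

\section{Real Closed Fields}
\label{sec:rcf}

Lemma \ref{lemma:points} is of no use in a real closed field, where every positive element is a square. We replace the algebraic curve by the graph of the exponential function. The following is a special case of \cite[Theorem 3]{A71}.

\begin{thm}[Ax]
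\label{thm:ax}
Let $k$ be a field of characteristic $0$. Let $u_1,\ldots,u_n$, with $n\geq1$, be Puiseux series over $k$ of positive order which are linearly independent over $\Q$. Then $k(u_1,\ldots,u_n,\exp u_1,\ldots,\exp u_n)$ has transcendence degree at least $n+1$ over $k$.
\qed\end{thm}

Let $\A$ be an ordered structure of any cardinality, and let $k(\A)$ be the real closure of $\Q(\ep_a:a\in\A)$. The field of Puiseux series in $t$ over $k(\A)$ is real closed, with $t$ positive and infinitesimal over $k(\A)$. Let $\Lambda(\A)$ consist of the polynomials
$$t,\qquad t^2+t^3,\qquad \ep_a\,t^4,\qquad(\ep_a^2+\ep_a^3)\,t^5,\qquad\mu_{n,\chi(n,\avec)}(\avec)\,t^7,$$
for all $a\in\A$ and all pairs $(n,\avec)$. These are linearly independent over $\Q$.

\begin{defn}
The real closed field $F(\A)$ is the algebraic closure of
$$k(\A)\bigl(t,\ \exp\lambda:\lambda\in\Lambda(\A)\bigr)$$
within the field of Puiseux series. We write $\m(\A)$ for the set of its elements of positive order in $t$, and put
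$$V(\A)=\{u\in\m(\A):\exp u\in F(\A)\}.$$
\end{defn}

For $u\in\m(\A)$, the series $\exp u$ is the only $z$ such that
\begin{equation}
\label{eq:exp}
\Bigl|z-\sum_{j\leq N}\frac{u^j}{j!}\Bigr|\leq|u|^N\qquad\text{for all }N\geq1.
\end{equation}
Uniqueness holds because the order of $u^N$ tends to infinity. So this part of the exponential function is visible in the ordered field.

\begin{lemma}
\label{lemma:V}
The set $V=V(\A)$ is the $\Q$-span of $\Lambda(\A)$. Moreover, in $F(\A)$:
\begin{enumerate}
\item $t$ is the only nonzero $u$ with $u\in V$ and $u^2+u^3\in V$;
\item the $\ep_a$ are the only elements $e$ with $0<e<1$, $et^4\in V$, and $(e^2+e^3)t^5\in V$; and
\item $\mu_{n,\chi}(\avec)\,t^7\in V$ if and only if $\chi=\chi(n,\avec)$.
\end{enumerate}
\end{lemma}
\begin{pf}
The exponential of a rational linear combination of elements $\lambda\in\Lambda(\A)$ is algebraic over their exponentials, so the span is contained in $V$. Conversely, let $u\in V$. Then $u$ and $\exp u$ are algebraic over $k(\A)(t,\exp\lambda_1,\ldots,\exp\lambda_n)$ for some distinct $\lambda_1,\ldots,\lambda_n\in\Lambda(\A)$. This field contains the $\lambda_j$ and has transcendence degree at most $n+1$ over $k(\A)$. If $u$ were not in the span of the $\lambda_j$, Theorem \ref{thm:ax} would make this degree at least $n+2$.

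In particular, every nonzero element of $V$ is a polynomial in $t$ of degree $1$, $3$, $4$, $5$, or $7$. In (1), the degree of $u^2+u^3$ is three times that of $u$. So $u$ has degree $1$, and $u=qt$ with $q\in\Q$. Then $q^2t^2+q^3t^3\in V$ forces $q^2=q^3$, and so $q=1$.

In (2), the condition $et^4\in V$ makes $e$ a Laurent polynomial in $t$, and the bounds on $e$ rule out negative powers. If $e$ had positive degree, then $(e^2+e^3)t^5$ would have degree at least $8$. So $e$ is constant in $t$. It follows that $e$ is a rational linear combination of the $\ep_a$, and that $e^2+e^3$ is a rational linear combination of the $\ep_a^2+\ep_a^3$. The quadratic form $e^2$ then has no mixed terms, so $e=q\ep_a$ for a single $a$. Again $q^2=q^3$, and $q=1$.

Item (3) follows from Lemma \ref{lemma:monomial} and the linear independence of distinct monomials.
\qed\end{pf}

An embedding $f:\A\to\B$ induces an embedding of $k(\A)$ into $k(\B)$. Applied to coefficients, this sends $\Lambda(\A)$ into $\Lambda(\B)$ and commutes with $\exp$. So it gives an embedding $F(f):F(\A)\to F(\B)$, and $F$ is a functor.

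\begin{thm}
\label{thm:full}
The functor $F$ from ordered structures to real closed fields is full and faithful. That is, every field homomorphism $F(\A)\to F(\B)$ equals $F(f)$ for a unique embedding $f:\A\to\B$. The field $F(\A)$ has the same cardinality as $\A$, and $\Aut(F(\A))\cong\Aut(\A)$ as topological groups, under pointwise convergence.
\end{thm}
\begin{pf}
Let $\sigma:F(\A)\to F(\B)$ be a homomorphism. It preserves the order, since both fields are real closed.

We first show that $\sigma(t)\in\m(\B)$. Suppose not. Since $0<\sigma(t)<1$, the series $\sigma(t)$ then has order $0$. For every nonzero $P\in\Q[x,y]$, the element $P(t,\exp t)$ is a nonzero series in $\Q[[t]]$, so
$$t^N<|P(t,\exp t)|<N$$
for some $N$. Applying $\sigma$, we see that the image of $P(t,\exp t)$ also has order $0$. Hence $\sigma$, followed by taking constant terms, embeds the ordered field $\Q(t,\exp t)$ into $k(\B)$. Its image $L$ lies in the real closure $L'$ of $\Q(\ep_{b_1},\ldots,\ep_{b_n})$ for some distinct $b_1,\ldots,b_n$.

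Now consider the natural valuation on $L'$, whose valuation ring consists of the finite elements. The value group of $L'$ has rational rank $n$. That of $L$ is isomorphic to $\Z$, because $\Q(t,\exp t)\subseteq\Q((t))$. Elements whose values are rationally independent over the value group of $L$ are algebraically independent over $L$. So $L'$ has transcendence degree at least $n-1$ over $L$. But $L'$ and $L$ have transcendence degrees $n$ and $2$ over $\Q$, which is a contradiction.

Each $\lambda\in\Lambda(\A)$ satisfies $\lambda^2<t$, so it follows that $\sigma(\lambda)\in\m(\B)$. Since $\sigma$ preserves the inequalities (\ref{eq:exp}), we get
\begin{equation}
\label{eq:commute}
\sigma(\exp\lambda)=\exp\sigma(\lambda).
\end{equation}
Thus $\sigma$ maps $\Lambda(\A)$ into $V(\B)$. We apply the three parts of Lemma \ref{lemma:V} in $F(\B)$. By (1), $\sigma(t)=t$. By (2), there is a function $f:\A\to\B$ with $\sigma(\ep_a)=\ep_{f(a)}$, and $f$ is strictly increasing because $\sigma$ is. By (3), $\chi(n,f(\avec))=\chi(n,\avec)$ for all $(n,\avec)$. So $f$ is an embedding.

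By (\ref{eq:commute}), the maps $\sigma$ and $F(f)$ agree on $t$, on every $\ep_a$, and on every $\exp\lambda$. The field $F(\A)$ is the real closure of the field these elements generate, so $\sigma=F(f)$. The action on the $\ep_a$ shows that $f$ is unique.

The statement about cardinality is clear. An automorphism $F(f)$ fixes $\ep_a$ just if $f$ fixes $a$. Conversely, each element of $F(\A)$ is algebraic over finitely many generators, so it is fixed by $F(f)$ whenever $f$ fixes a certain finite set pointwise. The isomorphism between the automorphism groups is therefore a homeomorphism.
\qed\end{pf}

\begin{cor}
\label{cor:groups}
A topological group is isomorphic to the automorphism group of a real closed field if and only if it is isomorphic to a closed subgroup of $\Aut(J,<)$ for some linear order $J$. The field can be taken countable if and only if $J$ can be taken to be $\Q$. An abstract group is isomorphic to the automorphism group of a real closed field if and only if it is left-orderable.
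\end{cor}
\begin{pf}
The automorphism group of a real closed field is closed in the automorphism group of its underlying order. When the field is countable, that order is isomorphic to $\Q$.

Conversely, let $H$ be a closed subgroup of $\Aut(J,<)$, and let $\kappa=|J|+\aleph_0$. Index the orbits of $H$ on finite tuples by ordinals below $\kappa$. Let $\A$ be the order $J+\kappa$, with a predicate for $\kappa$ and, for each $n$, a relation saying that an $n$-tuple from $J$ lies in the orbit with a given index. An automorphism of $\A$ fixes $\kappa$ pointwise and preserves every orbit. Since $H$ is closed, $\Aut(\A)\cong H$. Theorem \ref{thm:full} now gives a real closed field of cardinality $\kappa$ with this automorphism group.

A group of automorphisms of a linear order is left-orderable: well-order the points, and compare two automorphisms at the first point where they differ. Conversely, a left-ordered group acts on itself by left translations, and these form a closed subgroup of the automorphism group of its order.
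\qed\end{pf}

Two countable structures are bi-interpretable by $L_{\omega_1\omega}$-formulas exactly when their automorphism groups are topologically isomorphic \cite{HMM18}. So a countable structure is bi-interpretable in this sense with a real closed field if and only if its automorphism group is isomorphic to a closed subgroup of $\Aut(\Q,<)$. Theorem \ref{thm:full} also controls homomorphisms which are not onto.

\begin{cor}
For every infinite cardinal $\kappa$, there are $2^\kappa$ real closed fields of cardinality $\kappa$ such that the only homomorphisms among them are the identity maps.
\end{cor}
\begin{pf}
By \cite{VPH65}, there is a binary relation on $\kappa$ with no endomorphism except the identity. Add the usual order and an arbitrary unary predicate, and apply $F$.
\qed\end{pf}

A computable real closed field has computable dimension $1$ or $\omega$, by \cite{L16} and \cite{HMM15}. In view of Corollary \ref{cor:examples}, no functor into real closed fields can be as effective as the one in Theorem \ref{thm:functor}. One jump is enough to restore the finite dimensions.

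\begin{thm}
\label{thm:delta2}
Let $\G$ be a $\bfz'$-computable structure. The number of computable copies of $F(\G^*)$, up to $\Delta^0_2$ isomorphism, equals the number of $\bfz'$-computable copies of $\G$, up to $\bfz'$-computable isomorphism. In particular, for each $n\geq1$, some real closed field has exactly $n$ computable copies up to $\Delta^0_2$ isomorphism.
\end{thm}
\begin{pf}
Let $k$ be the real closure of $\Q(\ep_q:q\in\Q)$. Define $\Lambda^+$ like $\Lambda(\G^*)$, but including $\mu_{n,\chi}(\avec)\,t^7$ for both values of $\chi$. This set is computable and linearly independent. By Theorem \ref{thm:ax}, the series $t$ and $\exp\lambda$, for $\lambda\in\Lambda^+$, are algebraically independent over $k$. We can therefore find the sign of a nonzero polynomial in them by searching for the first nonzero coefficient of its expansion in $t$. So the real closure $U$ of the field they generate over $k$ is computable.

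If $\Hs$ is a $\bfz'$-computable copy of $\G$, then $F(\Hs^*)$ is the algebraic closure in $U$ of the field generated by a $\bfz'$-computable sequence. Lemma \ref{lemma:limit} gives a computable field $L_{\Hs}$ with a $\Delta^0_2$ isomorphism onto $F(\Hs^*)$.

Now let $L$ be any computable copy of $F(\G^*)$, and fix the image of $t$ in $L$. The set $\m(\G^*)$ consists of the $u$ with $|u|^n<t$ for some $n\geq1$, so its image is c.e. Condition (\ref{eq:exp}) is $\Pi^0_1$. Hence the image of $V(\G^*)$ is $\Sigma^0_2$, and $\bfz'$ computes $\exp$ on it. By Lemma \ref{lemma:V}, $\bfz'$ computes a copy $A(L)$ of $\G^*$, whose elements are the images of the $\ep_q$, and it can locate each generator of $F(\G^*)$ in $L$.

Every element of $L$ is specified as a particular root of a polynomial over finitely many generators. So a $\bfz'$-computable isomorphism $A(L)\to A(L')$ extends to a $\Delta^0_2$ isomorphism $L\to L'$. The converse holds by restriction. Also $A(L_{\Hs})$ is $\bfz'$-computably isomorphic to $\Hs^*$. By Lemma \ref{lemma:cover}, the map $L\mapsto A(L)/{\sim}$ induces the required bijection. The last statement follows by relativizing Goncharov's theorem \cite{G80} to $\bfz'$.
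\qed\end{pf}

\section{Further Results and Questions}
\label{sec:questions}

Theorem \ref{thm:pairs} takes the spectra of real closed fields as given, and we have not attempted to classify those spectra here. It does show that knowing the spectrum of the real closure tells us very little about an ordered field. Taking $R$ to be the field of real algebraic numbers, we find that every nontrivial spectrum belongs to an ordered field whose real closure has a computable copy.

The field $E$ was chosen so that its transcendence basis would be existentially definable. The purely transcendental field $\Q(x_0,x_1,\ldots)$ offers no such basis, and it is natural to ask which spectra are realized by its orderings. More generally, one can ask which computable fields share with $E$ the property that their orderings realize all nontrivial spectra.

Finally, the fields in Theorem \ref{thm:full} all have infinite transcendence degree. The method gives some information in finite transcendence degree as well. For example, take the algebraic closure of $\Q(t,\exp t)$ in the field of Puiseux series over the real algebraic numbers. Here the argument of Lemma \ref{lemma:V} gives $V=\Q t$. The automorphisms are therefore exactly the substitutions $t\mapsto qt$ with $q$ a positive rational, and they form a free abelian group of infinite rank. We do not know which left-orderable groups occur as automorphism groups of real closed fields of finite transcendence degree.

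\end{document}
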